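\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\koniec}{\begin{flushright}$\Box$\end{flushright}}
\def\p{\partial}
\def\Sm{\Sigma}
\def\Th{\Theta}
\def\om{\omega}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{A short derivation of the anti-self-dual null-K\"ahler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunajski proved that anti-self-dual metrics of signature $(++--)$ with a parallel real spinor are locally governed by one fourth order PDE, which has a Lax pair. An elementary proof of this theorem is given. The normal form of the metric comes from the Hessians of two functions, and the PDE from the exterior derivative of one two-form. Neither Christoffel symbols, spinor calculus nor twistor theory are needed. The reduction by a non-null symmetry to the dispersionless Kadomtsev--Petviashvili equation and its linearisation then follows, without the assumption of analyticity.
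\end{abstract}

\section{Introduction}
A Riemannian four-manifold with a parallel spinor is hyper-K\"ahler. In signature $(++--)$ the spinor can be real, and the condition is then much weaker: it leaves one function of four variables free. Anti-self-duality imposes an integrable equation on this function \cite{D02}. The purpose of this paper is to derive that equation in a few lines.

Let $({\cal M},g)$ be an oriented four-manifold of signature $(++--)$. Everything below is smooth and local. There are real symplectic bundles $(S_\pm,\varepsilon_\pm)$ of rank two with $T^*{\cal M}\cong S_+\otimes S_-$, and the bundle $\Lambda^2_+$ of self-dual (SD) two-forms is isomorphic to $\mbox{Sym}^2(S_+)$. The nowhere vanishing SD forms with $\Sm\wedge\Sm=0$ are the forms $\pm\iota\otimes\iota\otimes\varepsilon_-$, where $\iota$ is a nowhere vanishing section of $S_+$. Such a form is parallel for the Levi-Civita connection $\nabla$ exactly when $\iota$ is. Spinors can therefore be left out of the definition.

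\begin{defi}
A null-K\"ahler structure is a metric $g$ of signature $(++--)$ together with a non-zero SD two-form $\Sm$ such that $\Sm\wedge\Sm=0$ and $\nabla\Sm=0$. It is called anti-self-dual (ASD) if the SD Weyl tensor $C_+$ is zero.
\end{defi}

The local description of ASD null-K\"ahler structures is Theorem 3.2 of \cite{D02}. Its original proof uses the spinor Ricci identities to construct a special spin frame, calculates the spin connection in that frame, and appeals to Penrose's theorem \cite{Pe76} on the twistor distribution. The normal form of the metric does not depend on anti-self-duality, and was also found by Bryant \cite{B00}. A later proof of it, valid in dimension $4n$, works with the components of the covariant derivative of a nilpotent endomorphism \cite{D22}. The condition $C_+=0$ can also be extracted from the curvature components of a general Walker metric, as Law and Matsushita do \cite{LM08}, or from the general ASD system of Dunajski, Ferapontov and Kruglikov \cite{DFK15}, which rests on a calculation of the Weyl spinor. In the proof given here, the two identities (\ref{hess}) and (\ref{key}) take the place of these calculations.

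The normal form is obtained in Section \ref{Snormal}, and the theorem is proved in Section \ref{Ssystem}. Section \ref{Ssymmetry} applies it to metrics with symmetry. Besides the theorem of Darboux and the Poincar\'e lemma, the proofs use only the textbook facts about two-forms listed in the Appendix.

\section{The local form of a null-K\"ahler metric}
\label{Snormal}
The coordinates will be supplied by $\Sm$ itself. Two of them are its Darboux coordinates, and the other two are parameters along their gradients.

\begin{prop}
\label{normal}
For any null-K\"ahler structure there are local coordinates $(w,z,x,y)$ and a function $\Th$ such that $\Sm=\d w\wedge\d z$ and
\begin{equation}
\label{metric}
g=\d w\d x+\d z\d y-\Th_{xx}\d z^2-\Th_{yy}\d w^2+2\Th_{xy}\d w\d z .
\end{equation}
Conversely, these formulae define a null-K\"ahler structure for every $\Th$.
\end{prop}
{\bf Proof.}
The form $\Sm$ is closed and of rank two, so $\Sm=\d w\wedge\d z$ by Darboux's theorem. The plane spanned by $\d w$ and $\d z$ is totally null because $\Sm$ is SD, and parallel because $\Sm$ is parallel. By the first property, the vector fields
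\[
U=\tfrac12\,\mbox{grad}\,w,\qquad V=\tfrac12\,\mbox{grad}\,z
\]
annihilate $w$ and $z$. By the second, the Hessians $\nabla\d w$ and $\nabla\d z$, being symmetric, are quadratic forms in $\d w$ and $\d z$ alone. Hence $\nabla_UV=\nabla_VU=0$, and $[U,V]=0$.

Flowing along $U$ and $V$ from a transversal surface gives coordinates $(w,z,x,y)$ with $U=\p_x$ and $V=\p_y$. Thus $g(\p_x,\cdot)=\d w/2$ and $g(\p_y,\cdot)=\d z/2$, which means that
\[
g=\d w\d x+\d z\d y-a\,\d w^2+2b\,\d w\d z-c\,\d z^2
\]
for some functions $a,b,c$. The Hessian of a function is half the Lie derivative of $g$ along its gradient. For any metric of the last form we therefore have
\begin{equation}
\label{hess}
\nabla\d w={\cal L}_{\p_x}g,\qquad \nabla\d z={\cal L}_{\p_y}g .
\end{equation}
These Lie derivatives just differentiate $a,b,c$, so the Leibniz rule gives
\begin{equation}
\label{nablaS}
\nabla(\d w\wedge\d z)=\big((b_y-a_x)\d w+(b_x-c_y)\d z\big)\otimes(\d w\wedge\d z).
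\end{equation}
Thus $c_y=b_x$ and $b_y=a_x$. The Poincar\'e lemma in the variables $(x,y)$ gives $(c,b)=(P_x,P_y)$ and $(b,a)=(Q_x,Q_y)$. Since $P_y=Q_x$, it also gives $(P,Q)=(\Th_x,\Th_y)$. This is (\ref{metric}).

\noindent{\bf Converse.} In the metric (\ref{metric}) the form $\d w\wedge\d z$ is parallel by (\ref{nablaS}). Its plane is totally null, so it is SD for one of the two orientations.
\koniec

\section{Anti-self-duality and the Lax pair}
\label{Ssystem}
The metric (\ref{metric}) equals $\d w\,\theta^0+\d z\,\theta^1$, where
\[
\theta^0=\d x-\Th_{yy}\d w+\Th_{xy}\d z,\qquad
\theta^1=\d y+\Th_{xy}\d w-\Th_{xx}\d z .
\]
The frame dual to $(\d w,\d z,\theta^0,\theta^1)$ is $(E_0,E_1,\p_x,\p_y)$, where
\[
E_0=\p_w+\Th_{yy}\p_x-\Th_{xy}\p_y,\qquad
E_1=\p_z-\Th_{xy}\p_x+\Th_{xx}\p_y .
\]
For a function $\phi$ on ${\cal M}$ put
\begin{equation}
\label{box}
\square\phi=E_0(\phi_x)+E_1(\phi_y)
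=\phi_{xw}+\phi_{yz}+\Th_{yy}\phi_{xx}+\Th_{xx}\phi_{yy}-2\Th_{xy}\phi_{xy}.
\end{equation}

\begin{theo}[Dunajski \cite{D02}]
\label{main}
Locally, the ASD null-K\"ahler metrics are exactly the metrics {\em(\ref{metric})} in which $\Th$ satisfies the fourth order equation
\begin{gather}
\Th_{wx}+\Th_{zy}+\Th_{xx}\Th_{yy}-\Th_{xy}^2=f,\label{nk1}\\
\square f=0.\label{nk2}
\end{gather}
Equations {\em(\ref{nk1},\,\ref{nk2})} are the integrability conditions of the linear system $L_0\Psi=L_1\Psi=0$ for $\Psi(w,z,x,y,\lambda)$, where
\begin{equation}
\label{lax}
L_0=E_0-\lambda\p_y+f_y\p_\lambda,\qquad
L_1=E_1+\lambda\p_x-f_x\p_\lambda .
\end{equation}
\end{theo}
{\bf Proof.}
Let $\Th$ be arbitrary, and define $f$ by (\ref{nk1}). In view of Proposition \ref{normal}, the first statement says that $C_+=0$ if and only if $\square f=0$. The bundle $\Lambda^2_+$ has the frame
\[
\Sm=\d w\wedge\d z,\qquad
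\om=\d w\wedge\theta^0+\d z\wedge\theta^1,\qquad
\rho=\theta^0\wedge\theta^1 .
\]
Multiplying out, we find that $\om=\d w\wedge\d x+\d z\wedge\d y$, and that $\rho$ differs from a closed form by $f\Sm$:
\begin{equation}
\label{key}
\rho=\d x\wedge\d y+\d\Th_y\wedge\d w-\d\Th_x\wedge\d z+f\,\Sm .
\end{equation}
The only non-zero products in this frame are $\Sm\wedge\rho=\nu$ and $\om\wedge\om=-2\nu$. Here $\nu=\d w\wedge\d z\wedge\d x\wedge\d y$ is parallel, because $\det g$ is constant. Differentiating all the products and using $\nabla\Sm=0$ shows that
\begin{equation}
\label{conn}
\nabla\Sm=0,\qquad\nabla\om=2A\otimes\Sm,\qquad\nabla\rho=A\otimes\om
\end{equation}
for a single one-form $A$. As $\nabla$ has no torsion, (\ref{conn}) and (\ref{key}) give
\[
A\wedge\om=\d\rho=\d f\wedge\Sm=(f_y\d w-f_x\d z)\wedge\om .
\]
The form $\om$ is non-degenerate, so $A=f_y\d w-f_x\d z$. Consequently
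\[
\d A\wedge\Sm=0,\qquad
\d A\wedge\om=\d(\d\rho)=0,\qquad
\d A\wedge\rho=-\big(E_0(f_x)+E_1(f_y)\big)\nu ,
\]
where in the last product we used $\d\phi\equiv E_0(\phi)\d w+E_1(\phi)\d z$ modulo $\theta^0,\theta^1$. In other words, the SD part of $\d A$ is $-(\square f)\Sm$.

By (\ref{conn}) the connection matrix of $\Lambda^2_+$ is $A$ times a constant matrix, so its curvature is $\d A$ times the same matrix. This matrix represents a non-zero skew endomorphism which kills $\Sm$, that is, the vector product with a non-zero multiple of $\Sm$. Now the SD part of the curvature of $\Lambda^2_+$ is $C_++R/12$, where $R$ is the scalar curvature (see the Appendix). Therefore
\begin{equation}
\label{weyl}
C_++\frac{R}{12}=k\,(\square f)\,\Sm\otimes\Sm
\end{equation}
with a constant $k\neq0$. The right hand side is trace-free, as $\Sm\wedge\Sm=0$. Hence $R=0$, and $C_+=0$ if and only if $\square f=0$.

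For the second statement let $\Th$ and $f$ be unrelated functions, and write $F$ for the left hand side of (\ref{nk1}). The operator $\square$ is the linearisation of $F$, so $\square\Th_x=F_x$ and $\square\Th_y=F_y$. Moreover $\square\phi=L_0(\phi_x)+L_1(\phi_y)$ for any function $\phi$ on ${\cal M}$. Taking $\phi=\Th_y,\Th_x,f$ in turn, we get
\begin{align*}
[L_0,L_1](x)&=L_0(\lambda-\Th_{xy})-L_1(\Th_{yy})=(f-F)_y,\\
[L_0,L_1](y)&=L_0(\Th_{xx})+L_1(\lambda+\Th_{xy})=(F-f)_x,\\
[L_0,L_1](\lambda)&=-L_0(f_x)-L_1(f_y)=-\square f .
\end{align*}
The bracket annihilates $w$ and $z$, so it lies in the span of $L_0,L_1$ only if it vanishes. This happens exactly when $\square f=0$ and $f-F$ is a function of $(w,z)$. Subtracting this function from $f$ changes neither (\ref{lax}) nor (\ref{nk2}), and gives (\ref{nk1}).
\koniec
{\bf Remarks}
\begin{itemize}
\item The commuting gradients in Proposition \ref{normal} come from the proof of Walker's canonical form \cite{W50}, as presented in \cite[\S2.3]{LM08}. The repeated use of the Poincar\'e lemma is the usual one, and appears for example in \cite{D22}.
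\item The frame $(\Sm,\om,\rho)$ is that of Pleba\'nski \cite{Pl75}, whose second heavenly equation $f=0$ makes all three forms closed. Recovering the connection on $\Lambda^2_+$ from the exterior derivatives of a frame is the principle of his chiral formalism \cite{Pl77}. The values of $A$ and $C_+$ are recorded, in spinor form, in \cite{D02}. The simplification lies in reading both of them off from (\ref{key}).
\item The two-form $\d A$ plays the part that the Ricci form has in the familiar proof that scalar-flat K\"ahler surfaces are ASD (see \cite{De83}).
\end{itemize}

\section{Metrics with a non-null symmetry}
\label{Ssymmetry}
A symmetry of a null-K\"ahler structure is a Killing vector $K$ which preserves $\Sm$, or equivalently the parallel spinor. Real analytic ASD structures with a symmetry were classified in \cite[Theorem 5.3]{D02} by means of the Jones--Tod correspondence \cite{JT85} and two twistor constructions, one of them from \cite{DMT01}. The Jones--Tod correspondence requires $g(K,K)\neq0$, and I make this assumption explicit. The classification follows directly from Theorem \ref{main}, and holds for smooth metrics. Its two equations say that $f$ and the coordinate $x$ are harmonic.

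\begin{theo}
\label{symm}
Suppose that smooth functions $H$ and $W$ of $(X,Y,T)$, with $W_X\neq0$, satisfy
\begin{gather}
H_{YY}-H_{XT}+H_XH_{XX}=0,\label{Heq}\\
W_{YY}-W_{XT}+(H_XW_X)_X=0.\label{Weq}
\end{gather}
Then the metric
\begin{equation}
\label{dkpmetric}
g=W_X(\d Y^2-4\d X\d T-4H_X\d T^2)-W_X^{-1}(\d z-W_X\d Y-2W_Y\d T)^2
\end{equation}
is ASD and null-K\"ahler, with $\Sm=2\,\d z\wedge\d T$ and with the symmetry $K=\p_z$. Every smooth ASD null-K\"ahler structure with a symmetry $K$ has this form near each point where $g(K,K)\neq0$.
\end{theo}
{\bf Proof.}
We begin with the last assertion. The kernel of $\Sm$ is totally null, so it does not contain $K$. Thus $K$ descends to a non-vanishing area-preserving vector field on the $(w,z)$ plane. Straighten this field to $\p_z$. The area form becomes $m(w)\d w\wedge\d z$, and redefining $w$ makes $m=1$.

Now $K$ preserves $g$, $\d w$ and $\d z$, so it commutes with $U$ and $V$. In the proof of Proposition \ref{normal} choose the transversal surface to be everywhere tangent to $K$. Then $K(x)$ and $K(y)$ vanish on this surface and are constant along $U$ and $V$, so $K=\p_z$. The functions $a,b,c$ do not depend on $z$, and we can take $\Th=\Th(w,x,y)$. Note that $\Th_{xx}=-g(K,K)\neq0$.

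For any $\Th(w,x,y)$ with $\Th_{xx}\neq0$, and with $f$ defined by (\ref{nk1}), completing the square in (\ref{metric}) gives
\[
g=\frac{1}{\Th_{xx}}\Big(\frac{\d y^2}{4}+\d w\,\d\Th_x-f\d w^2\Big)
-\Th_{xx}\Big(\d z-\frac{\d y+2\Th_{xy}\d w}{2\Th_{xx}}\Big)^2 .
\]
Set
\begin{equation}
\label{change}
(X,Y,T,W)=\tfrac12(\Th_x,\,y,\,-w,\,x),
\end{equation}
and use $(X,Y,T,z)$ as coordinates. Then $W_X=1/\Th_{xx}$ and $W_Y=-\Th_{xy}/\Th_{xx}$, so
\begin{equation}
\label{gh}
\begin{gathered}
g=W_Xh-W_X^{-1}(\d z-W_X\d Y-2W_Y\d T)^2,\\
h=\d Y^2-4\d X\d T-4f\d T^2 .
\end{gathered}
\end{equation}
Let us write the Laplacian of $g$ in both coordinate systems. In the old one $\det g$ is constant and $\p_ig^{ij}=0$, so $\Delta_g=4\square$. In the new one $|\det g|=W_X^2|\det h|$, where $\det h$ is constant, and the $(X,Y,T)$ block of $g^{-1}$ is $W_X^{-1}h^{-1}$. Therefore
\begin{equation}
\label{laplace}
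4W_X\,\square\phi=\Delta_h\phi=\phi_{YY}-\phi_{XT}+(f\phi_X)_X
\qquad\mbox{for }\phi=\phi(X,Y,T).
\end{equation}
Choose $H$ with $H_X=f$, so that (\ref{gh}) becomes (\ref{dkpmetric}). By (\ref{laplace}), the identity $\square x=0$ is (\ref{Weq}), and the equation $\square f=0$ is the $X$ derivative of (\ref{Heq}). Adding a suitable function of $(Y,T)$ to $H$ gives (\ref{Heq}) itself.

\noindent{\bf Converse.}
Given $H$ and $W$, choose $G$ with $G_X=W$. Then (\ref{Weq}) is the $X$ derivative of
\begin{equation}
\label{Geq}
G_{YY}-G_{XT}+H_XG_{XX}=0,
\end{equation}
and adding a function of $(Y,T)$ to $G$ makes (\ref{Geq}) hold. Take $(x,y,w)=(2W,2Y,-2T)$ as coordinates, and put $\Th=4(XW-G)$. Then
\[
\d\Th=2X\d x-2G_Y\d y+2G_T\d w,
\]
so (\ref{change}) holds, and with it (\ref{gh}) and (\ref{laplace}). The definition (\ref{nk1}) of $f$ reads
\[
f\,\d w\wedge\d x\wedge\d y=\d\Th_x\wedge\d x\wedge\d y+\d w\wedge\d\Th_x\wedge\d\Th_y ,
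\]
which in the coordinates $(X,Y,T)$ is $fG_{XX}=G_{XT}-G_{YY}$. Comparison with (\ref{Geq}) gives $f=H_X$. The metric (\ref{dkpmetric}) is thus of the form (\ref{metric}), and $\square f=0$ by (\ref{Heq}) and (\ref{laplace}). It is ASD and null-K\"ahler by Theorem \ref{main}, with $\Sm=\d w\wedge\d z=2\,\d z\wedge\d T$.
\koniec
{\bf Remarks}
\begin{itemize}
\item The equation $\Delta_hf=0$ is the dispersionless Kadomtsev--Petviashvili (dKP) equation $(f_T-ff_X)_X=f_{YY}$. This way of writing it appears in \cite{DP03}.
\item The Legendre transformation between $\Th$ and $G$ goes back to Finley and Pleba\'nski \cite{FP79} when $f=0$. Plansangkate \cite[\S3.2]{P19} used it to derive the dKP equation and the form (\ref{gh}) from (\ref{nk1},\,\ref{nk2}), assuming that the symmetry is a coordinate translation. The proof above shows that every non-null symmetry is such a translation, and obtains both (\ref{Heq}) and (\ref{Weq}) from the single formula (\ref{laplace}).
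\end{itemize}

\section{Appendix: two-forms in four dimensions}
Juxtaposition of one-forms denotes the symmetric product $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$, and letter subscripts on functions denote partial derivatives. The following facts hold for every oriented four-manifold of signature $(++--)$. See \cite{AHS78}, and \cite{DW06} for this signature.
\begin{itemize}
\item The Hodge operator splits $\Lambda^2$ into parallel subbundles $\Lambda^2_+$ and $\Lambda^2_-$ of rank three. They are orthogonal for the wedge product. On $\Lambda^2_+$ the wedge product is the metric inner product times the volume form.
\item A non-zero form $e^0\wedge e^1$ lies in one of $\Lambda^2_\pm$ if and only if $e^0$ and $e^1$ span a totally null plane. If it lies in $\Lambda^2_+$ and $g=e^0\theta^0+e^1\theta^1$, then
\[
e^0\wedge e^1,\qquad e^0\wedge\theta^0+e^1\wedge\theta^1,\qquad\theta^0\wedge\theta^1
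\]
is a frame of $\Lambda^2_+$.
\item Each skew endomorphism of $\Lambda^2_+$ is the vector product with a unique element of $\Lambda^2_+$, and if this element is non-zero it spans the kernel. The curvature of $\nabla$ on $\Lambda^2_+$ is thus a section of $\Lambda^2\otimes\Lambda^2_+$. Up to a non-zero constant, it is the corresponding part of the Riemann tensor. In particular its component in $\Lambda^2_+\otimes\Lambda^2_+$, regarded as an endomorphism of $\Lambda^2_+$, is a non-zero constant multiple of $C_++R/12$. Here $C_+$ is trace-free, and $R$ acts by scalar multiplication.
\end{itemize}

\end{document}
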